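# HYPERTRACES AND QUASIDIAGONAL TRACES OF K-CYCLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipriani, Guido and Scarlatti proved that $\tau_\omega(|D|^{-d}\,\cdot)$ is a hypertrace on the algebra of a $d^+$-summable $K$-cycle. We strengthen this theorem in three ways. First, for every $d$ and every positive singular trace, it is enough that the commutators with $D$ be relatively compact. Second, for arbitrary decreasing weights in place of $|D|^{-d}$, we give necessary and sufficient conditions for the hypertrace property. Third, we show that the trace is quasidiagonal when $d<1$, and when $d=1$ under a Weyl bound. Examples show that this range is optimal. For arbitrary weights, the critical density of eigenvalues for quasidiagonality is $\sqrt{\log N}$, where $N$ is the counting function.

## Introduction

In Connes' noncommutative geometry [11], integration on a $d^+$-summable $K$-cycle $(\mathcal A,D,\mathcal H)$ is given by
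$$\varphi(b)=\tau_\omega(|D|^{-d}b),\qquad b\in B(\mathcal H),$$
where $\tau_\omega$ is a Dixmier trace. The main theorem of Cipriani, Guido and Scarlatti [9, Theorem 1.2] says that $\varphi$ is a hypertrace on $\mathcal A$, that is, $\varphi(ab)=\varphi(ba)$ for $a\in\mathcal A$ and $b\in B(\mathcal H)$.

Guido and Isola [14] extended it to general singular traces, and a semifinite version is given in [8]. Goffeng, Rennie and Usachev [13] obtained traces from Gibbs states and identified them with Dixmier traces under regular variation assumptions. Cipriani and Sauvageot [10] replaced $|D|^{-d}$ by $N(|D|)^{-1}$, where $N$ is the counting function of $|D|$. They proved the hypertrace property when $N$ is asymptotic to a function whose logarithmic derivative tends to zero. These results give sufficient conditions, assume bounded commutators, and conclude with the trace or hypertrace property.

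Section 1 concerns the hypotheses. For power weights, compactness of $[D,a]D^{-1}$ suffices (Theorem 1.2), while its boundedness does not. We then characterize the operators $D$ for which all decreasing weights and all singular traces give hypertraces (Theorem 1.3). This contains the criterion of [10].

Section 2 concerns the conclusion. A hypertrace provides matrix models of $\mathcal A$ which are almost multiplicative in the normalized Hilbert–Schmidt norm. Quasidiagonality asks for the same in operator norm. The general results on this property [22, 12] concern faithful traces on exact algebras satisfying the UCT. We derive it from the spectrum of $D$ alone, with no assumption on the algebra (Theorem 2.2). We know of no earlier result of this kind; the opposite passage, from quasidiagonal algebras to $K$-cycles, is treated in [21].

Section 3 shows that Theorem 2.2 is sharp. In particular, the conclusion of [9] can be raised to quasidiagonality for all $d^+$-summable $K$-cycles if and only if $d<1$. That amenable traces need not be quasidiagonal is known from recent work of Ozawa [19] and Moradi [18], and our examples use their mechanism. What we add is that the obstruction already occurs at the exact growth rate where Theorem 2.2 stops.

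## 1. Hypertraces from spectral truncations

Throughout, $D$ is a selfadjoint operator with compact inverse on a separable infinite-dimensional Hilbert space $\mathcal H$. We fix an orthonormal basis with $De_j=\nu_je_j$ and $|\nu_1|\le|\nu_2|\le\cdots$. Put
$$P(\lambda)=\chi_{[0,\lambda]}(|D|),\qquad N(\lambda)=\operatorname{Tr}P(\lambda),\qquad \theta_\lambda(b)=\frac{\operatorname{Tr}(P(\lambda)b)}{N(\lambda)},$$
the last for $\lambda\ge|\nu_1|$. The singular values of a compact operator $X$ are $\mu_0(X)\ge\mu_1(X)\ge\cdots$, and $\sigma_n(X)$ is the sum of the first $n$ of them.

Let $\operatorname{Lip}(D)$ be the $*$-algebra of bounded operators which preserve the domain of $D$ and have bounded commutator with $D$. A $K$-cycle is a triple $(\mathcal A,D,\mathcal H)$ with $\mathcal A$ a $*$-subalgebra of $\operatorname{Lip}(D)$. It is $d^+$-summable if $\sigma_n(|D|^{-d})=O(\log n)$.

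A *singular trace* is a positive linear functional $\tau$ on a proper two-sided ideal $\mathcal J$ of $B(\mathcal H)$ which vanishes on finite rank operators and satisfies $\tau(Xb)=\tau(bX)$ for $X\in\mathcal J$, $b\in B(\mathcal H)$.

**1.1 Definition.** *A volume state is a state $\varphi=\tau(f(|D|)\,\cdot)$ on $B(\mathcal H)$, where $\tau$ is a singular trace, $f\ge0$ is nonincreasing, $f(|D|)\in\mathcal J$ and $\tau(f(|D|))=1$. It has exponent $d>0$ if $f(x)=x^{-d}$.*

*An operator $a\in B(\mathcal H)$ is slow if, for every $\gamma>1$ and $c\in\{a,a^*\}$,*
$$\lim_{\lambda\to\infty}\|(1-P(\gamma\lambda))\,c\,P(\lambda)\|=0 .$$

The functional of [9] is either zero or a multiple of a volume state of exponent $d$. The slow operators form a unital $C^*$-algebra $\mathcal S$; for products, insert $P(\sqrt\gamma\lambda)$ and its complement.

**1.2 Theorem.** *Every volume state of exponent $d$ is a hypertrace on $\mathcal S$. Moreover, $\mathcal S$ contains every $*$-algebra of bounded operators $a$ which preserve the domain of $D$ and for which $[D,a]D^{-1}$ is compact.*

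For general weights, let $N_\pm(\lambda)$ count the eigenvalues of $\pm D$ in $(0,\lambda]$, and set
$$\beta_R(\lambda)=\sum_\pm\min\{N_\pm(\lambda)-N_\pm(\lambda-R),\ N_\pm(\lambda+R)-N_\pm(\lambda)\}.$$

**1.3 Theorem.** *The following are equivalent:*

*(i) every volume state is a hypertrace on $\operatorname{Lip}(D)$;*

*(ii) every volume state is a trace on $\operatorname{Lip}(D)$;*

*(iii) $\beta_R(\lambda)=o(N(\lambda))$ as $\lambda\to\infty$, for every $R>0$.*

We need three lemmas. The first compares volume states with the truncations $\theta_\lambda$; for Dixmier traces under a Weyl law, a comparison of this kind is in [16].

We use the paving theorem of Marcus, Spielman and Srivastava [17]: if $y$ is bounded and selfadjoint with zero diagonal, and $\varepsilon>0$, there are finitely many diagonal projections $q_i$ with $\sum q_i=1$ and $\|q_iyq_i\|\le\varepsilon\|y\|$.

**1.4 Lemma.** *Let $\varphi=\tau(f(|D|)\,\cdot)$ be a volume state. Let $J$ be the set of eigenvalues $\lambda$ of $|D|$ such that $f(\lambda)>f(\lambda')$, where $\lambda'$ is the next larger eigenvalue. For every $\lambda_0$, the state $\varphi$ lies in the weak$^*$ closed convex hull of $\{\theta_\lambda:\lambda\in J,\ \lambda\ge\lambda_0\}$.*

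**Proof.** Write $T=f(|D|)=\operatorname{diag}(t_j)$, and call $n$ a *jump* if $t_n>t_{n+1}$. The jumps are the numbers $N(\lambda)$, $\lambda\in J$. There are infinitely many, because $T$ is compact and of infinite rank.

By the Hahn–Banach theorem, it suffices to prove $\varphi(x)\ge0$ whenever $x=x^*$ has diagonal entries $x_j$ satisfying
$$\sum_{j\le n}x_j\ge0\tag{1.1}$$
for all large jumps $n$.

Diagonal projections commute with $T$, so $\varphi(y)=\varphi(\sum q_iyq_i)$ for any finite diagonal partition of unity. By paving, $\varphi$ vanishes on operators with zero diagonal. We may therefore assume that $x$ is diagonal. Adding a constant to $x_1$ does not change $\varphi(x)$, so we may assume (1.1) for all jumps. Finally, replacing $x_j$ by $\lceil Mx_j\rceil$, dividing by $M$ and letting $M\to\infty$, we reduce to integer entries.

Order the sets $X^\pm=\{(j,l):1\le l\le\pm x_j\}$ lexicographically. Let $(j,l)$ be the $i$-th element of $X^-$, and let $n$ be the first jump with $n\ge j$. By (1.1), $X^+$ has an $i$-th element $(j',l')$, and $j'\le n$. Hence $t_{j'}\ge t_n=t_j$. Match $(j,l)$ with $(j',l')$.

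Define $w_{ll'}e_j=e_{j'}$ if $(j,l)$ is matched with $(j',l')$, and $w_{ll'}e_j=0$ if there is no such $j'$. These are finitely many partial isometries, and
$$\sum w_{ll'}^*w_{ll'}=x_-,\qquad \sum w_{ll'}w_{ll'}^*\le x_+,\qquad Tw_{ll'}^*w_{ll'}\le w_{ll'}^*Tw_{ll'} .$$
Thus $\varphi(x_-)\le\sum\tau(Tw_{ll'}w_{ll'}^*)\le\varphi(x_+)$. ∎

**1.5 Lemma.** *Let $\varphi$ be a volume state of exponent $d$, and let $0<\Lambda_0<\Lambda_1<\cdots$ tend to infinity, with $\Lambda_{i+1}\le\rho\Lambda_i$. There is a state $\psi$ with $\|\varphi-\psi\|\le2(1-\rho^{-d})$ which, for all large $i_0$, lies in the weak$^*$ closed convex hull of $\{\theta_{\Lambda_i}:i\ge i_0\}$.*

**Proof.** Put $g(x)=\Lambda_i^{-d}$, where $i$ is the least index with $x\le\Lambda_i$. Then $g(x)\le x^{-d}$, and $x^{-d}\le\rho^dg(x)$ for $x>\Lambda_0$. So the normalization $\psi$ of $\tau(g(|D|)\,\cdot)$ is a volume state with $\psi\ge\rho^{-d}\varphi$. This gives the norm estimate.

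If $g(\lambda)>g(\lambda')$ for consecutive eigenvalues, then $\lambda\le\Lambda_i<\lambda'$ for some $i$, and $\theta_\lambda=\theta_{\Lambda_i}$. Now apply Lemma 1.4 to $\psi$. ∎

A bounded operator $a$ has *propagation at most $R$* for $D$ if $\langle ae_j,e_i\rangle=0$ whenever $|\nu_i-\nu_j|>R$. The operators of finite propagation form a $*$-algebra, whose norm closure we call $\mathcal R(D)$. Clearly $\mathcal R(D)\subset\mathcal R(|D|)$. The next fact is standard.

**1.6 Lemma.** *The operators of finite propagation form a norm dense subalgebra of $\operatorname{Lip}(D)$.*

**Proof.** Let $a$ have propagation at most $R$, and put $q_n=\chi_{(nR,(n+1)R]}(D)$. Then $a=a_{-1}+a_0+a_1$, where $a_r=\sum_nq_{n+r}aq_n$ has norm at most $\|a\|$. The operator $D'=R\sum nq_n$ is a bounded perturbation of $D$, and $[D',a]=R(a_1-a_{-1})$. So $a\in\operatorname{Lip}(D)$.

Conversely, take a Schwartz function $h$ with $\int h=1$ and Fourier transform supported in $[-1,1]$. For $a\in\operatorname{Lip}(D)$, the operator $\int h(s)e^{isD/R}ae^{-isD/R}ds$ has propagation at most $R$. Its distance from $a$ is at most $R^{-1}\|[D,a]\|\int|sh(s)|ds$. ∎

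**Proof of Theorem 1.2.** Let $a\in\mathcal S$ and $b\in B(\mathcal H)$ be contractions, and put $x=\operatorname{Re}[a,b]$. Fix $\rho>1$ and an integer $M\geq1$, and let $\gamma=\rho^{1/M}$. The projections
$$Z_r=\sum_{i\ge0}\big(P(\gamma^{Mi+r})-P(\gamma^{Mi+r-1})\big),\qquad r=1,\dots,M,$$
are mutually orthogonal. Choose $r$ with $\varphi(Z_r)\le1/M$, and put $\Lambda_i=\gamma^{Mi+r}$, $P_i=P(\Lambda_i)$. For $c=a,a^*$ we have
$$\|(1-P_i)cP_i\|_1\le\|(1-P_i)cP(\Lambda_i/\gamma)\|\,N(\Lambda_i)+\operatorname{Tr}(P_iZ_r).$$
Since $\operatorname{Tr}(P_i[a,b])=\operatorname{Tr}([P_i,a]b)$ and $a$ is slow, it follows that
$$\limsup_i\theta_{\Lambda_i}(x-2Z_r)\le0.$$
The state $\psi$ of Lemma 1.5 therefore satisfies $\psi(x-2Z_r)\le0$, whence
$$\varphi(x)\le 2/M+8(1-\rho^{-d}).$$
Letting $M\to\infty$ and $\rho\to1$ gives $\operatorname{Re}\varphi([a,b])\le0$. Multiplying $b$ by scalars of modulus one, we get $\varphi([a,b])=0$.

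Now suppose that $[D,a]D^{-1}$ is compact. For $h(t)=(t\pm i)^{-1}$,
$$[h(D/\lambda),a]=-h(D/\lambda)\cdot[D,a]D^{-1}\cdot(D/\lambda)h(D/\lambda).$$
The last factor is a contraction which tends $*$-strongly to zero, so the commutator tends to zero in norm. By the Stone–Weierstrass theorem the same holds for every $h\in C_0(\mathbb R)$. If $h=1$ on $[-1,1]$ and $h=0$ outside $(-\gamma,\gamma)$, then
$$(1-P(\gamma\lambda))aP(\lambda)=(1-P(\gamma\lambda))[a,h(D/\lambda)]P(\lambda)\longrightarrow0 .$$
The same applies to $a^*$. ∎

**Proof of Theorem 1.3.** (i)⇒(ii) is trivial.

(iii)⇒(i). We use a rank estimate, as in [3]. Let $a$ have propagation at most $R<\lambda$. Then $(1-P(\lambda))aP(\lambda)$ is a sum of two operators, one for each sign, which map the spectral subspace of $\pm D$ for $(\lambda-R,\lambda]$ into the one for $(\lambda,\lambda+R]$. Its rank is thus at most $\beta_R(\lambda)$, and likewise for $a^*$. Hence
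$$|\theta_\lambda([a,b])|\le2\|a\|\|b\|\,\beta_R(\lambda)/N(\lambda)\longrightarrow0 .$$
Lemmas 1.4 and 1.6 give (i).

(ii)⇒(iii). Suppose (iii) fails. There are $R,\delta>0$, a sign, and $\Lambda_k\to\infty$ such that the corresponding minimum $b_k$ in $\beta_R(\Lambda_k)$ satisfies $\delta n_k\le b_k\le n_k$, where $n_k=N(\Lambda_k)$. Pass to a subsequence so sparse that $\Lambda_{k+1}>\Lambda_k+2R$ and the numbers $c_k=2^k/n_k$ satisfy
$$kn_k\sum_{l>k}c_l\le2^{-k}.\tag{1.2}$$
Put $T=\sum c_kP(\Lambda_k)$. This is a nonincreasing function of $|D|$.

We build a trace in the manner of [1]. Let $\mathcal J$ consist of the compact operators $X$ such that
$$\sigma_{kn_k}(X)=O(2^k),\qquad kn_k\,\mu_{\lfloor\varepsilon kn_k\rfloor}(X)\to0\quad\text{for every }\varepsilon>0.$$
This is an ideal, since $\mu_{2i}(X+Y)\le\mu_i(X)+\mu_i(Y)$. It contains $T$ by (1.2). For positive $X\in\mathcal J$, let $\tau(X)$ be the limit of $2^{-k}\sigma_{kn_k}(X)$ along a fixed free ultrafilter. For positive $X,Y$,
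$$\sigma_n(X+Y)\le\sigma_n(X)+\sigma_n(Y)\le\sigma_{2n}(X+Y)\le\sigma_n(X+Y)+n\mu_n(X+Y).$$
So $\tau$ is additive. Being homogeneous and unitarily invariant, it extends to a singular trace.

Let $w$ be a partial isometry which, for each $k$, maps $b_k$ basis vectors of the chosen sign with $|\nu_j|\in(\Lambda_k-R,\Lambda_k]$ onto $b_k$ basis vectors of that sign with $|\nu_j|\in(\Lambda_k,\Lambda_k+R]$, and which kills all other basis vectors. It has propagation at most $2R$.

We have $\sigma_{kn_k}(Tw^*w)\ge b_kc_k\ge\delta2^k$, whereas $\operatorname{Tr}(Tww^*)\le1$ by (1.2). Thus $\tau(Tw^*w)\ge\delta$ and $\tau(Tww^*)=0$. After normalization, this contradicts (ii). ∎

**Remark.** Condition (iii) holds if $N(\lambda+1)/N(\lambda)\to1$. In particular it holds under the hypothesis of [10] recalled in the introduction, where $f=1/N$ and $\tau$ is a Dixmier trace. It can fail for $d^+$-summable $K$-cycles: take eigenvalues $2^k$ and $2^k+1$, each of multiplicity $2^k$. So Theorem 1.3 does not contain Theorem 1.2.

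There is also a criterion for a single state.

**1.7 Proposition.** *A volume state $\varphi=\tau(T\,\cdot)$, $T=f(|D|)$, is a hypertrace on $\operatorname{Lip}(D)$ if and only if the following holds. For every partition of $\mathbb R$ into intervals of bounded length there is $g\ge0$, constant on each interval, with $g(D)\in\mathcal J$ and $\tau(|T-g(D)|)=0$.*

**Proof.** Let $\varphi$ be a hypertrace. Let $u$ be the unitary which reverses the order of the basis vectors belonging to each interval; it has finite propagation. On each interval let $g$ be a median of the corresponding eigenvalues of $T$, or $0$ if there are none. Then $|T-g(D)|\le|u^*Tu-T|$. If $z$ is the sign of $u^*Tu-T$, then
$$\tau(|u^*Tu-T|)=\varphi(uzu^*)-\varphi(z)=0.$$

Conversely, for $g$ as in the statement we have $\varphi=\tau(g(D)\,\cdot)$. So $\varphi$ is a hypertrace on the operators which are block diagonal for the partition. An operator of propagation at most $R$ is the sum of one which is block diagonal for the intervals $(2nR,(2n+2)R]$ and one which is block diagonal for their translates by $R$. Lemma 1.6 concludes the proof. ∎

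We turn to differential forms. In [9, Theorem 1.6] the trace property on forms is obtained by requiring $[|D|,a]$ and $[|D|,[D,a]]$ to be bounded on a core. Less is needed.

**1.8 Corollary.** *Let $(\mathcal A,D,\mathcal H)$ be a $K$-cycle, and let $\mathcal A_0\subset\mathcal A$ be a $*$-subalgebra dense in the graph norm of $[D,\cdot]$. Suppose that, for $a\in\mathcal A_0$, the operator $[D,a]$ preserves the domain of $D$ and $[|D|,[D,a]]\,|D|^{-1}$ is compact. Then every volume state of exponent $d$ is a hypertrace on the $C^*$-algebra generated by $\mathcal A$ and $[D,\mathcal A]$.*

**Proof.** The operators $D$ and $|D|$ define the same algebra $\mathcal S$. Theorem 1.2 gives $\mathcal A\subset\mathcal S$ and, applied to $|D|$, gives $[D,\mathcal A_0]\subset\mathcal S$. Finally, $\mathcal S$ is norm closed. ∎

**Remark.** In Theorem 1.2, "compact" cannot be replaced by "bounded". As in [9, Section 2], take $D=\operatorname{diag}(1,2)\otimes b$ with $b>0$ and $0<\tau_\omega(b^{-d})<\infty$. Let $x=m_{12}\otimes1$, where $m_{12}$ is a matrix unit. Then $[D,x]D^{-1}=-x/2$ and $[D,x^*]D^{-1}=x^*$, but $\varphi(xx^*)=2^d\varphi(x^*x)\ne0$.

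## 2. Quasidiagonal traces from K-cycles

We write $\operatorname{tr}$ for the normalized trace of a matrix algebra. The following notion is studied in [5].

**2.1 Definition.** *A state $\varphi$ on a unital $C^*$-algebra $A$ is a quasidiagonal trace if there is a net of unital completely positive (u.c.p.) maps $\Psi_\alpha:A\to M_{l_\alpha}$ such that, for all $a,b\in A$,*
$$\|\Psi_\alpha(ab)-\Psi_\alpha(a)\Psi_\alpha(b)\|\to0,\qquad\operatorname{tr}\Psi_\alpha(a)\to\varphi(a).$$

With the normalized Hilbert–Schmidt norm in place of the operator norm, one obtains the amenable traces. These are exactly the restrictions of hypertraces [5].

**2.2 Theorem.** *Let $\varphi$ be a volume state, and assume one of the following:*

*(a) $\varphi$ has exponent $d$, and $N(\lambda)=O(\lambda)$;*

*(b) $N(\lambda+1)-N(\lambda)=o\big(\sqrt{\log N(\lambda)}\big)$.*

*Then $\varphi$ is a quasidiagonal trace on $\mathcal R(|D|)$, hence on $C^*(1,\mathcal A)$ for every $K$-cycle $(\mathcal A,D,\mathcal H)$.*

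The bound in (a) says that $\mu_n(D^{-1})=O(1/n)$. It holds for every $d^+$-summable $K$-cycle with $d<1$. Indeed, $N(\lambda)\lambda^{-d}\le C\log N(\lambda)$ gives $N(\lambda)^d\le C\lambda^d$ for large $\lambda$. Note that (a) allows $\operatorname{Lip}(D)$ to contain the non-exact algebra $\prod_kM_{2^k}$.

For the proof, fix an integer $L\ge1$ and a finite set $F$ of selfadjoint contractions of propagation at most $R$ for $|D|$. Put
$$p_n=P((n+1)R)-P(nR),\qquad g_s=p_s+\dots+p_{s+L}.$$
We call $p_n\mathcal H$ the $n$-th *level*; it may be zero. The elements of $F$ are block tridiagonal with respect to the levels.

For each $k$, partition the unit ball of the selfadjoint $k\times k$ matrices into at most $(1+4L)^{k^2}$ cells of diameter at most $1/L$. This is possible by the usual volume estimate. The *pattern* of $s\ge1$ consists of:

- the ranks of $p_s,\dots,p_{s+L}$;
- for each $a\in F$, the cell containing the matrix of $g_sag_s$ in the ordered basis of the $e_j\in g_s\mathcal H$.

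The number of patterns with $\operatorname{rank}g_s\le K$ is at most
$$(K+1)^{L+1}(1+4L)^{|F|K^2}\le e^{cK^2},\qquad c=c(L,|F|).\tag{2.1}$$

A *loop* is a nonzero projection $\Pi=P(tR)-P(sR)$, where $t\ge s+L+2$ and $s,t$ have the same pattern. The next lemma glues the two ends of a loop. It is a form of Berg's technique [4]; see [6, Section 8] for its use on band operators with recurrent coefficients.

**2.3 Lemma.** *For every loop $\Pi$ there is a projection $Q$ of the same rank such that, for $a\in F$,*
$$\|[Q,a]\|\le6/L,\qquad|\operatorname{Tr}(Qa)-\operatorname{Tr}(\Pi a)|\le L^{-1}\operatorname{Tr}\Pi .$$

**Proof.** Let $U:g_s\mathcal H\to g_t\mathcal H$ match the ordered bases. It maps level $s+r$ onto level $t+r$. Use it to identify $(g_s+g_t)\mathcal H$ with $g_s\mathcal H\otimes\mathbb C^2$, the first coordinate corresponding to $g_s$.

Let $\pi_r$ be the projection of $\mathbb C^2$ onto the vector $(\sin\frac{\pi r}{2L},\cos\frac{\pi r}{2L})$, and define
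$$Q=\sum_{r=0}^Lp_{s+r}\otimes\pi_r+\sum_{s+L<n<t}p_n .$$
Then $Q$ has the rank of $\Pi$. The levels $s+L\le n\le t$ lie in its range. The levels $n\le s$ and $n\ge t+L$ lie in its kernel.

For $a\in F$, put $b=g_sag_s$ and $a'=a-g_tag_t+UbU^*$. Then $a'$ is tridiagonal, $\|a'-a\|\le1/L$, and the compression of $a'$ to $(g_s+g_t)\mathcal H$ is $b\otimes1$.

Each remaining block $p_ma'p_n$ joins two levels which both lie in the range of $Q$, or both in its kernel. Such a block commutes with $Q$. Therefore
$$[Q,a']=\sum_{|r-r'|=1}p_{s+r}\,b\,p_{s+r'}\otimes(\pi_r-\pi_{r'}).$$
Each of the two diagonals in this sum has norm at most $\pi/(2L)$, so $\|[Q,a]\|\le(\pi+2)/L$. Finally $\operatorname{Tr}(Qa')=\operatorname{Tr}(\Pi a)$, which gives the second estimate. ∎

Let $\mathcal C\subset\mathbb R^F$ be the closed convex hull of the vectors $(\operatorname{Tr}(\Pi a)/\operatorname{Tr}\Pi)_{a\in F}$, where $\Pi$ runs over all loops. We use the supremum norm on $\mathbb R^F$.

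**2.4 Lemma.** *Let $0=s_0<s_1<\cdots$ be integers with $s_{i+1}\ge s_i+L+2$, and put $n_i=N(s_iR)$. Call $i\ge1$ new if the pattern of $s_i$ differs from those of $s_1,\dots,s_{i-1}$. If*
$$\kappa_i:=\sum_{j\le i,\ j\ \mathrm{new}}(n_j-n_{j-1})=o(n_i),$$
*then $\mathcal C\ne\emptyset$ and $\operatorname{dist}(\theta_{s_iR}|_F,\mathcal C)\to0$.*

**Proof.** Write $P_i=P(s_iR)$. We decompose $P_i$ by descending on the index. If $i$ is new, split off $P_i-P_{i-1}$ and continue with $i-1$. Otherwise choose $1\le j<i$ with the same pattern, split off $P_i-P_j$, which is a loop or zero, and continue with $j$.

In the end $P_i$ is an orthogonal sum of loops and of a projection of rank at most $\kappa_i$. When $\kappa_i<n_i$ at least one loop occurs, and the distance in question is at most $2\kappa_i/n_i$. ∎

**Proof of Theorem 2.2.** We first show that $\varphi|_F\in\mathcal C$.

*Case (a).* Fix $\gamma>1$. For large $i$, the interval $[\gamma^{2i},\gamma^{2i+1}]$ contains at least $c'\gamma^{2i}$ disjoint runs of $L+1$ consecutive integers, with $c'>0$ independent of $i$. The corresponding projections $g_s$ have total rank at most
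$$N((\gamma^{2i+1}+1)R)=O(\gamma^{2i}).$$
We can thus choose $s_i$ in this interval with $\operatorname{rank}g_{s_i}$ bounded independently of $i$.

After discarding finitely many terms and renumbering, we have $s_1\ge L+2$ and $s_i+L+2\le s_{i+1}\le\gamma^3s_i$ for $i\ge1$. By (2.1) only finitely many indices are new, so Lemma 2.4 applies.

The distance to $\mathcal C$ is a continuous convex function. Hence the state $\psi$ given by Lemma 1.5 for the sequence $(s_iR)_{i\ge1}$ satisfies $\psi|_F\in\mathcal C$. Also $\|\varphi-\psi\|\le2(1-\gamma^{-3d})$. Since $\mathcal C$ does not depend on $\gamma$, we may let $\gamma\to1$.

*Case (b).* Take $s_i=(L+2)i$. The hypothesis implies $N(\lambda+1)/N(\lambda)\to1$. Applying it a fixed number of times, we get $n_{i+1}-n_i=o(\sqrt{\log n_i})$. As $n_i\uparrow\infty$, also
$$K_i:=\max_{0\le j\le i}(n_{j+1}-n_j)=o\big(\sqrt{\log n_i}\big).$$
For $j\le i$ we have $\operatorname{rank}g_{s_j}\le K_i$. By (2.1),
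$$\kappa_i\le K_ie^{cK_i^2}=n_i^{o(1)},$$
so Lemma 2.4 applies. For $s_iR\le\lambda\le s_{i+1}R$,
$$\|\theta_\lambda-\theta_{s_iR}\|\le2(1-n_i/n_{i+1})\longrightarrow0.$$
Thus $\operatorname{dist}(\theta_\lambda|_F,\mathcal C)\to0$ as $\lambda\to\infty$, and Lemma 1.4 gives $\varphi|_F\in\mathcal C$.

*Conclusion.* In both cases, rational approximation gives loops $\Pi_1,\dots,\Pi_m$, with repetitions allowed, such that
$$\Big|\varphi(a)-\frac{\sum_j\operatorname{Tr}(\Pi_ja)}{\sum_j\operatorname{Tr}\Pi_j}\Big|\le\frac1L,\qquad a\in F.$$
Let $Q_j$ be the projections of Lemma 2.3. Define the u.c.p. map $\Psi(x)=\bigoplus_jQ_jxQ_j$, with values in the operators on the finite-dimensional space $\bigoplus_jQ_j\mathcal H$. For $a,b\in F$,
$$|\operatorname{tr}\Psi(a)-\varphi(a)|\le2/L,\qquad\|\Psi(ab)-\Psi(a)\Psi(b)\|\le36/L^2 .$$
Here $F$ and $L$ are arbitrary. The selfadjoint contractions of finite propagation span a dense subalgebra of $\mathcal R(|D|)$, and u.c.p. maps are contractive. So $\varphi$ is quasidiagonal on $\mathcal R(|D|)$. This algebra contains $\operatorname{Lip}(D)$ by Lemma 1.6. ∎

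## 3. Two examples of K-cycles

Both examples come from one construction. Let $(k_n)_{n\ge1}$ be a sequence of powers of two in which each value $k$ occurs at most $\frac12e^{k^2/8}$ times. Let $\mathcal H=\bigoplus_n\mathbb C^{k_n}$, and let $z_n$ be the projection onto the $n$-th summand.

Let $I$ be a set of indices such that $k_n\le k_{n+1}\le2k_n$ for $n\in I$. Let $v$ map the $n$-th summand isometrically into the next one for $n\in I$, and vanish on the other summands.

**3.1 Proposition.** *There is a finite set $G\subset B(\mathcal H)$, commuting with all $z_n$, with the following property. Let $A\subset B(\mathcal H)$ be a $C^*$-algebra containing $1$, $G$ and $v$, and let $\chi$ be a quasidiagonal trace on $A$. Then there is a net of nonzero, finitely supported sequences $(m_n^\alpha)_n$ of nonnegative integers such that $m^\alpha_n=m^\alpha_{n+1}$ for $n\in I$, and*
$$\chi(y)=\lim_\alpha\frac{\sum_nm_n^\alpha k_ny_n}{\sum_nm_n^\alpha k_n}\qquad\text{for all }y=\sum_ny_nz_n\in A,\quad y_n\in\mathbb C .$$

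The shift of identity vectors along a ladder of representations, used below, is due to Ozawa [19]. Rounding ranks and comparing them in Hilbert–Schmidt norm is the method of Moradi [18]. Both authors work with representations of a property (T) group.

To reach the critical growth we need exponentially many blocks, in $k^2$, of each dimension $k$. The next lemma supplies them. It is a variant of Pisier's separated families of quantum expanders [20].

Let $E$ be the orthogonal projection, in the space of Hilbert–Schmidt operators on $\mathcal H$, onto the closed span of the $z_n$. The norm $\|\cdot\|_2$ is unnormalized.

**3.2 Lemma.** *There are a finite set $G\subset B(\mathcal H)$, commuting with all $z_n$, and $c>0$ such that every Hilbert–Schmidt operator $X$ satisfies*
$$\sum_{a\in G}\|[a,X]\|_2^2\ge c\,\|X-EX\|_2^2 .\tag{3.1}$$

**Proof.** Quantum expanders exist in all dimensions: there are $m$ and $\kappa>0$ such that, for each $k$, some unitaries $u_1^k,\dots,u_m^k\in M_k$ satisfy
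$$\sum_i\|[u_i^k,Y]\|_2^2\ge\kappa\|Y-\operatorname{tr}(Y)1\|_2^2,\qquad Y\in M_k .\tag{3.2}$$
For large $k$ this is Hastings' theorem [15]; see also [20]. For the finitely many remaining $k$, take any irreducible family and decrease $\kappa$.

Next, there are at least $\frac12e^{k^2/8}$ matrices $x\in M_k$ with $\|x\|\le8$ and mutual distances $\|x-x'\|_2\ge\sqrt k$. To see this, consider a random matrix of signs. Hoeffding's inequality and a $\frac14$-net of the real unit sphere show that its norm exceeds $8\sqrt k$ with probability at most $81^ke^{-8k}<\frac12$. A Hamming ball of radius $k^2/4$ has probability at most $e^{-k^2/8}$. Take a maximal $k^2/4$-separated family of sign matrices of norm at most $8\sqrt k$, and divide by $\sqrt k$.

Assign distinct such matrices $x_n$ to the summands of each dimension. Let $G$ consist of $\bigoplus_nx_n$ and the $m$ unitaries $\bigoplus_nu_i^{k_n}$. It suffices to check (3.1), with a uniform constant, on each block $X=z_nXz_{n'}$. For $n=n'$ this is (3.2).

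Suppose $n\ne n'$ and $k_n=k_{n'}=k$. Write $X=\alpha1+X_0$ with $\operatorname{tr}X_0=0$. Then (3.2) controls $\|X_0\|_2$, and
$$\|\alpha1\|_2\le\|\alpha(x_n-x_{n'})\|_2\le\|x_nX-Xx_{n'}\|_2+16\|X_0\|_2 .$$

Suppose $k=k_n\ge2k'$, where $k'=k_{n'}$. The matrix $Y=|X^*|\in M_k$ has rank at most $k/2$, so $\|Y-\operatorname{tr}(Y)1\|_2^2\ge\frac12\|X\|_2^2$. The Araki–Yamagami inequality $\||S|-|S'|\|_2\le\sqrt2\|S-S'\|_2$ of [2] gives
$$\|[u_i^k,Y]\|_2\le\sqrt2\,\|u_i^kX-Xu_i^{k'}\|_2.$$
Hence $\sum_i\|u_i^kX-Xu_i^{k'}\|_2^2\ge\frac\kappa4\|X\|_2^2$. This estimate involves only the unitaries, so the case $k'\ge2k$ follows by taking adjoints. ∎

**Proof of Proposition 3.1.** Take $G$ from Lemma 3.2. The maps in Definition 2.1 extend to u.c.p. maps on $B(\mathcal H)$, and these are pointwise limits of normal u.c.p. maps [7, Section 1.6]. By Stinespring's theorem we may thus assume that $\Psi_\alpha$ is the compression of $a\mapsto1\otimes a$ by a projection $Q$ of finite rank $l$ on $\ell^2\otimes\mathcal H$. We suppress the index $\alpha$. Since
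$$\|(1-Q)(1\otimes a)Q\|^2=\|\Psi(a^*a)-\Psi(a)^*\Psi(a)\|,$$
we have $\|[Q,1\otimes a]\|\to0$ for $a\in A$. By linearity and density, $\|[Q\otimes1,1\otimes Y]\|\to0$ for every $Y\in B:=A\otimes_{\min}B(\overline{\mathcal H})$.

Identify $\mathcal H\otimes\overline{\mathcal H}$ with the Hilbert–Schmidt operators. The operator $\Delta=\sum_{a\in G}(\operatorname{ad}a)^*\operatorname{ad}a$ belongs to $B$, and satisfies $\Delta E=0$ and $\Delta\ge c(1-E)$. Hence $E\in B$ by functional calculus.

The operator $S:X\mapsto E(v(EX)v^*)$ then belongs to $B$ as well. On the orthonormal vectors $\xi_n=z_n/\sqrt{k_n}$ it acts by $S\xi_n=(k_n/k_{n+1})^{1/2}\xi_{n+1}$ for $n\in I$, and $S\xi_n=0$ otherwise.

Let $\eta$ be the largest of the norms of $[Q\otimes1,1\otimes E]$, $[Q\otimes1,1\otimes S]$ and $[Q,1\otimes a]$, $a\in G$. Then $\eta\to0$.

The compression of $Q\otimes1$ to the range of $1\otimes E$ is diagonal with respect to the $\xi_n$. Its entries are the positive contractions
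$$q_n=k_n^{-1}(\mathrm{id}\otimes\operatorname{Tr})\big((1\otimes z_n)Q(1\otimes z_n)\big)\in B(\ell^2),\qquad\sum_nk_n\operatorname{Tr}q_n=l .$$
The commutator with $E$ gives $\|q_n-q_n^2\|\le\eta^2$. The commutator with $S$ gives $\|q_{n+1}-q_n\|\le\sqrt2\,\eta$ for $n\in I$.

Let $r_n$ be the spectral projection of $q_n$ for $(\frac12,1]$, and let $m_n$ be its rank. As $m_n\le2\operatorname{Tr}q_n$, the sequence $(m_n)$ is finitely supported. Moreover
$$|q_n-r_n|\le2(q_n-q_n^2).\tag{3.3}$$
So $\|r_{n+1}-r_n\|\le\sqrt2\eta+4\eta^2$ for all $n\in I$. Once this bound is less than $1$, we have $m_n=m_{n+1}$ for all $n\in I$.

Finally, apply (3.1) to the matrix entries of $Q$ with respect to a basis of $\ell^2$. Applying $E$ to each entry turns $Q$ into $\sum q_n\otimes z_n$. Pythagoras' theorem gives
$$\sum_nk_n\operatorname{Tr}(q_n-q_n^2)=\Big\|Q-\sum_nq_n\otimes z_n\Big\|_2^2\le\frac1c\sum_{a\in G}\|[Q,1\otimes a]\|_2^2\le\frac{2|G|}c\,\eta^2l .$$
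By (3.3), $\sum k_n|\operatorname{Tr}q_n-m_n|=o(l)$. In particular $l^{-1}\sum k_nm_n\to1$, so $(m_n)$ is eventually nonzero. The formula for $\chi(y)$ follows from $\operatorname{tr}\Psi(y)=l^{-1}\sum k_ny_n\operatorname{Tr}q_n$. ∎

The first example is a single infinite chain.

**3.3 Proposition.** *There is a finitely generated unital $*$-algebra $\mathcal A\subset B(\ell^2)$ whose norm closure has no quasidiagonal trace, and such that $(\mathcal A,D,\ell^2)$ is a $K$-cycle for every $D=\operatorname{diag}(\nu_j)$ with*
$$0<\nu_j\uparrow\infty,\qquad\nu_{j+1}-\nu_j=O\big((\log j)^{-1/2}\big).$$

**Proof.** Let $(k_n)$ list the numbers $k=4,8,16,\dots$ in increasing order, each repeated $2^{k^2/16}\le\frac12e^{k^2/8}$ times. Let $I$ contain all indices, and let $\mathcal A$ be generated by $1$, $G$ and $v$. A constant, finitely supported sequence is zero, so Proposition 3.1 excludes quasidiagonal traces.

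Number the basis vectors of the summands consecutively. If $e_j$ lies in a summand of dimension $k\ge8$, then $j>2^{k^2/64}$, that is, $k<8\sqrt{\log_2j}$. The generators connect $e_j$ to a later vector $e_i$ only when $i-j\le3k$, and then $\nu_i-\nu_j=O(1)$. So they have finite propagation, and Lemma 1.6 applies. ∎

Two choices of $D$ are of interest.

- Take $\nu_j=j^{1/d}$ with $d>1$. The $K$-cycle is $d^+$-summable, with $N(\lambda)\sim\lambda^d$ and $\tau_\omega(|D|^{-d})=1$. Its hypertrace is not quasidiagonal.
- Take $\nu_j=\sum_{i\le j}(\log(i+1))^{-1/2}$, a weight with $f(\nu_j)=1/j$, and a Dixmier trace. Then $N(\lambda+1)-N(\lambda)=O(\sqrt{\log N(\lambda)})$. So $o$ cannot be replaced by $O$ in Theorem 2.2(b).

Regularity assumptions do not help here. Indeed $D=|D|$, and commutation with $D$ preserves finite propagation, so all iterated commutators are bounded.

There remains the case $d=1$ without the Weyl bound. The second example settles it with a family of finite chains.

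**3.4 Proposition.** *There is a $1^+$-summable $K$-cycle such that, for every Dixmier trace, $\tau_\omega(|D|^{-1})>0$ and the associated state is not quasidiagonal on the closure of $\mathcal A$.*

**Proof.** For each $k=8,16,32,\dots$, take a chain of $2^k\le\frac12e^{k^2/8}$ summands of dimension $k$. Let $I$ link consecutive summands within each chain. Let $D$ equal $2^k+r$ on the $r$-th summand of chain $k$, for $0\le r<2^k$.

Let $y$ be the projection onto the first halves of all the chains, and let $\mathcal A$ be generated by $1,G,v,y$. The generators have propagation at most $1$, so we obtain a $K$-cycle.

Chain $k$ contributes between $k/2$ and $k$ to the sum of the eigenvalues of $D^{-1}$. If the $n$-th eigenvalue belongs to chain $k\ge16$, then
$$k/4\le\sigma_n(D^{-1})\le2k,\qquad2^{k/2}\le n\le4^k .$$
So $\sigma_n(D^{-1})/\log n$ stays between two positive constants. The $K$-cycle is therefore $1^+$-summable, and $\tau_\omega(D^{-1})>0$.

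Let $\varphi$ be the normalization of $\tau_\omega(D^{-1}\,\cdot)$. Let $w$ translate the first half of each chain onto the second half. Then $w^*w=y$, $ww^*=1-y$, and $w^*D^{-1}w\le\frac34D^{-1}y$. Hence $\varphi(1-y)\le\frac34\varphi(y)$, that is, $\varphi(y)\ge\frac47$.

On the other hand, the sequences of Proposition 3.1 are constant along each chain. Every quasidiagonal trace thus takes the value $\frac12$ on $y$. ∎
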